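# Monotonicity of relative non-pluripolar products on compact complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vu proved that, on a compact Kähler manifold, the class of $\langle T_1\wedge\dots\wedge T_m\dot\wedge T\rangle$ increases when the $T_j$ become less singular. We prove this on every compact complex manifold on which such products have finite mass. We show that they do have finite mass on all manifolds dominated by a Guan–Li manifold, in particular on the whole Fujiki class. For total masses, we prove monotonicity on every compact complex manifold when $m\le2$, and we show that it can fail when $m=3$.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$. Let $T$ be a closed positive current of bidimension $(q,q)$, with mass $\|T\|=\int T\wedge\omega^q$, and let $1\le m\le q$. For $1\le j\le m$, let $T_j,T_j'$ be closed positive $(1,1)$-currents in the same Bott–Chern class, with $T_j'$ less singular than $T_j$. Put
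$$R=\langle T_1\wedge\dots\wedge T_m\dot\wedge T\rangle,\qquad R'=\langle T'_1\wedge\dots\wedge T'_m\dot\wedge T\rangle .$$
Such a product is called *well defined* if it has finite mass. Its integral against a positive form always makes sense in $[0,+\infty]$. We write $\{R\}\le\{R'\}$ if the Bott–Chern class $\{R'\}-\{R\}$ contains a closed positive current.

### Previous results

* For $X$ Kähler, Vu [V, Theorem 1.1] proved that the products are well defined and that $\{R\}\le\{R'\}$. This extended results of [BEGZ], [WN] and [DDL] for $T=[X]$.
* Li and Su [LS] extended Vu's theorem to manifolds with a *Guan–Li metric*, meaning that $dd^c\omega^s=0$ for all $s$. To my knowledge this is the most general result for arbitrary $T$. It covers no non-Kähler manifold of the Fujiki class, since these carry no $dd^c$-closed metric [C].
* Boucksom, Guedj and Lu [BGL] treated $T=[X]$ under the *bounded mass property* $\sup_u\int(\omega+dd^cu)^n<\infty$, where $u$ runs over smooth $\omega$-psh functions. They proved that the products are well defined and that Monge–Ampère masses are monotone. Li and Su leave open whether this property makes the products well defined for arbitrary $T$. Xia and Zhang [XZ] showed that the property fails on a Hopf threefold.

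### New results

Consider the following condition, which is empty for $s\le0$.

$(\mathrm H_s)$ The product $\langle\bigwedge_{j\in J}T'_j\dot\wedge T\rangle$ is well defined whenever $|J|\le s$.

**Theorem A.** *Let $X$ be any compact complex manifold, and let $\Phi$ be a smooth positive $(q-m,q-m)$-form.*

1. *If $(\mathrm H_{m-2})$ holds and $d\Phi=0$, then $\int R\wedge\Phi\le\int R'\wedge\Phi$ in $[0,+\infty]$.*
2. *If $(\mathrm H_{m-1})$ holds and $dd^c\Phi=0$, the same inequality holds.*
3. *If $(\mathrm H_{m-1})$ holds and $\langle P_1\wedge\dots\wedge P_m\dot\wedge T\rangle$ is well defined for all closed positive $P_j\in\{T_j\}$, then $\{R\}\le\{R'\}$.*

Part (1) needs no finiteness hypothesis when $m\le2$. For $T=[X]$, condition $(\mathrm H_1)$ is automatic, so none is needed for $m\le3$. In particular, monotonicity of mixed Monge–Ampère masses holds on **every compact complex threefold**, with or without the bounded mass property.

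**Theorem B.** *Suppose there is a surjective holomorphic map $g:V\to X$, where $V$ is a compact connected manifold with a Guan–Li metric. Then there is a constant $C$ such that*
$$\int_X(\omega+dd^cu)^q\wedge T\le C\|T\| \tag{1}$$
*for all closed positive currents $T$ of bidimension $(q,q)$ and all smooth $\omega$-psh functions $u$. All relative non-pluripolar products on $X$ are well defined, and $\{R\}\le\{R'\}$.*

The case $V=X$ gives the theorems of Vu and Li–Su. The case where $V$ is Kähler gives Vu's theorem on **every manifold of the Fujiki class**.

The blow-up of a Guan–Li manifold along a smooth centre is again Guan–Li: add a suitable closed form to the pulled-back metric. So, by Hironaka's theorem, Theorem B also covers every manifold bimeromorphic to a Guan–Li manifold. This answers the question of Li and Su for all these manifolds. Remark 4.1 gives Vu's theorem on the standard Hopf manifolds as well.

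The threshold $m\le2$ is sharp.

**Theorem C.** *There exist a compact complex manifold $X$, a closed strongly positive current $T$ of bidimension $(3,3)$, a closed positive $(1,1)$-current $h$ with analytic singularities, and smooth closed semipositive $(1,1)$-forms $\alpha,\alpha'$ in the same Bott–Chern class, such that*
$$\int_X\langle\alpha'\wedge h\wedge h\dot\wedge T\rangle<\int_X\langle\alpha\wedge h\wedge h\dot\wedge T\rangle<\infty .$$
*Moreover, $\langle h\dot\wedge T\rangle$ is not well defined.*

Taking products with $\mathbb P^{m-3}$ gives a counterexample to monotonicity for each $m\ge3$. I know of no earlier compact example of either phenomenon in Theorem C.

Two questions are not settled here: the question of Li and Su for a general manifold with the bounded mass property, and whether products with $T=[X]$ are always well defined.

## 2. Conventions and quoted facts

We set $dd^c=i\partial\bar\partial$. In Theorems A and B, positivity of currents may be read in the weak or the strong sense, with the dual notion used for $\Phi$. A form is *strictly positive* if at each point it lies in the interior of the strongly positive cone.

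For a bounded quasi-psh function $v$ and a closed positive current $S$, set $dd^cv\wedge S=dd^c(vS)$, and iterate. Write $T_j=\theta_j+dd^cu_j$. On $\bigcap_j\{u_j>-k\}$, the product $R$ is by definition
$$\bigwedge_j\big(\theta_j+dd^c\max(u_j,-k)\big)\wedge T,$$
and $R$ is zero on $\bigcup_j\{u_j=-\infty\}$. We use the following facts.

**(F1)** Products are positive and symmetric in the $T_j$, and they are closed when well defined. If two tuples of potentials agree on a set $\bigcap_i\{v_i>-k\}$, with finitely many quasi-psh $v_i$, then their products agree on that set [V, Theorem 2.9, Remark 2.10, Lemma 3.2, Proposition 3.5(i), Theorem 3.7].

**(F2)** Let $A=\{\varphi=-\infty\}$ with $\varphi$ quasi-psh. Then $\mathbf 1_AT$ and $\mathbf 1_{X\setminus A}T$ are closed [BEGZ, Remark 1.10]. Replacing $T$ by $\mathbf 1_{X\setminus A}T$ replaces $R$ by $\mathbf 1_{X\setminus A}R$ [V, Proposition 3.5(vii)].

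**(F3)** If $S=\langle T_{l+1}\wedge\dots\wedge T_m\dot\wedge T\rangle$ is well defined, then $R=\langle T_1\wedge\dots\wedge T_l\dot\wedge S\rangle$ [V, Proposition 3.5(vi)].

The identities in (F2) and (F3) are proved in [V] on the sets where the potentials are bounded below, so they do not require $R$ to have finite mass.

**(F4)** If $P_j\ge cT_j$ with $c>0$, and $T$ has no mass on the polar sets of the $P_j$, then $\langle P_1\wedge\dots\wedge P_m\dot\wedge T\rangle\ge c^mR$ whenever the left side is well defined [V, Proposition 3.5(ii),(v)].

**(F5)** Every $\omega$-psh function is a decreasing limit of smooth $\omega$-psh functions [BK]. In particular, $(\omega+dd^cv)\wedge S\ge0$ for bounded $\omega$-psh $v$.

We also use that the Bott–Chern class is weakly continuous on closed currents [BGL, §1.1].

## 3. Proof of Theorem A

As in [DDL] and [V], we reduce to potentials with the same singularities. The cut-off functions are those of [V, Proposition 4.2], which assumes that all mixed products are well defined. Part (b) of the next lemma allows us to work with infinite masses.

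**Lemma 3.1.** *Let $S$ be a closed weakly positive current of bidimension $(s+1,s+1)$. Let $\varphi\le0$ be quasi-psh, and suppose that $S$ has no mass on $\{\varphi=-\infty\}$. Put $\chi_k=\max(1+\varphi/k,0)$. Let $w_k$ be differences of bounded quasi-psh functions, with $\sup_k\sup_X|w_k|<\infty$.*

*(a) For every smooth $(s,s)$-form $\Psi$,*
$$\int\chi_k\,dd^cw_k\wedge S\wedge\Psi-\int\chi_kw_k\,S\wedge dd^c\Psi\longrightarrow0 .$$

*(b) Let $s=1$. Let $\eta$ be a smooth closed real $(1,1)$-form, let $v$ be $\eta$-psh with $\varphi\le v\le0$, and put $v_k=\max(v,-k)$. Then*
$$\int\chi_k\,dd^cw_k\wedge(\eta+dd^cv_k)\wedge S\longrightarrow0 .$$

*Proof.* Rescale $\omega$ so that $dd^c\varphi\ge-\omega$ and $-\omega\le\eta\le\omega$. For fixed $k$, each expression above is the integral of $\chi_k$ against a finite measure. By (F5) and dominated convergence, we may therefore replace $\chi_k$ by smooth functions $f_k$ satisfying
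$$0\le f_k\le2,\qquad a_k:=dd^cf_k+\omega/k\ge0,\qquad \int|f_k-1|\,S\wedge\omega^{s+1}\to0 .$$
By Stokes' theorem,
$$\int a_k\wedge S\wedge\omega^s=\frac{\|S\|}k+\int(f_k-1)\,S\wedge dd^c\omega^s\longrightarrow0. \tag{2}$$
Since $2i\partial f_k\wedge\bar\partial f_k\le dd^c(f_k^2-1)+4\omega/k$, the same argument gives
$$\int i\partial f_k\wedge\bar\partial f_k\wedge S\wedge\omega^s\longrightarrow0. \tag{3}$$

(a) The difference equals
$$\int w_kS\wedge\big(dd^cf_k\wedge\Psi+i\partial f_k\wedge\bar\partial\Psi-i\bar\partial f_k\wedge\partial\Psi\big).$$
By (2), $dd^cf_k\wedge S$ is a difference of positive currents whose masses tend to zero. The other two terms tend to zero by (3) and the Cauchy–Schwarz inequality.

(b) Put $N_k=(\eta+dd^cv_k)\wedge S$ and $N_k^+=(\omega+dd^cv_k)\wedge S\ge0$. The functions $v_k/k$ are bounded by $1$ and tend to $0$ almost everywhere for the trace measure of $S$. Hence
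$$\int\omega\wedge N_k^+=\|S\|+\int v_k\,S\wedge dd^c\omega=o(k). \tag{4}$$
The signed measure $\sigma_k=dd^cf_k\wedge N_k$ has total integral zero, because $N_k$ is closed. Moreover,
$$\sigma_k=\Big(a_k-\frac\omega k\Big)\wedge\big(N_k^+-(\omega-\eta)\wedge S\big)\ \ge\ -2a_k\wedge\omega\wedge S-\frac1k\,\omega\wedge N_k^+ .$$
By (2) and (4), the mass of its negative part tends to zero, and therefore so does its total variation. The integral in (b) equals $\int w_k\sigma_k$, so it tends to zero. ∎

**Proposition 3.2.** *Let $P,P'$ be closed positive $(1,1)$-currents with the same Bott–Chern class and the same singularity type. Let $S$ be a closed positive current, and let $\Phi$ be a smooth positive form of the appropriate degree.*

*(a) The product $\langle P\dot\wedge S\rangle$ is well defined if and only if $\langle P'\dot\wedge S\rangle$ is, and in that case they have the same class. Whether or not they are well defined, $dd^c\Phi=0$ implies*
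$$\int\langle P\dot\wedge S\rangle\wedge\Phi=\int\langle P'\dot\wedge S\rangle\wedge\Phi .$$

*(b) If $d\Phi=0$ and $Q$ is any closed positive $(1,1)$-current, then*
$$\int\langle P\wedge Q\dot\wedge S\rangle\wedge\Phi=\int\langle P'\wedge Q\dot\wedge S\rangle\wedge\Phi .$$

*Proof.* Write $P=\theta+dd^cu$ and $P'=\theta+dd^cu'$ with $u,u'\le0$. The functions $w_k=\max(u,-k)-\max(u',-k)$ are uniformly bounded.

(a) Take $\varphi=u+u'$. By (F2), we may assume that $S$ has no mass on $\{\varphi=-\infty\}$. Outside this set, $\chi_k$ increases to $1$ and $w_k\to w:=u-u'$. Where $\chi_k>0$, both potentials exceed $-k$. So Lemma 3.1(a) gives
$$\int\chi_k\langle P\dot\wedge S\rangle\wedge\Psi-\int\chi_k\langle P'\dot\wedge S\rangle\wedge\Psi\longrightarrow\int wS\wedge dd^c\Psi .$$
Taking for $\Psi$ a power of $\omega$, monotone convergence shows that the two masses are both finite or both infinite. If they are finite, the products differ by $dd^c(wS)$. Taking $\Psi=\Phi$ gives the last assertion.

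(b) Replacing $S$ by $S\wedge\Phi$, we may assume that $S$ has bidimension $(2,2)$ and $\Phi=1$. Write $Q=\eta+dd^cv$ with $v\le0$, and take $\varphi=u+u'+v$. Again we may assume that $S$ has no mass on $\{\varphi=-\infty\}$. Lemma 3.1(b) says that
$$\int\chi_k\langle P\wedge Q\dot\wedge S\rangle-\int\chi_k\langle P'\wedge Q\dot\wedge S\rangle\longrightarrow0,$$
and we conclude by monotone convergence. ∎

**Proof of Theorem A.** Call a tuple $(P_1,\dots,P_m)$ of closed positive currents *admissible* if each $P_j$ has the class and the singularity type of $T'_j$.

*Step 1.* Assume $(\mathrm H_s)$. We claim that for each admissible tuple and $|J|\le s$, the product $\langle\bigwedge_JP_j\dot\wedge T\rangle$ is well defined and has the same class as $\langle\bigwedge_JT'_j\dot\wedge T\rangle$.

We argue by induction on $|J|$, changing one factor at a time. The product $S$ of the other factors relative to $T$ is well defined by induction. So (F3) and Proposition 3.2(a) apply to each change, and the claim follows.

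*Step 2.* Under the hypotheses of (1) or (2), the number $\int\langle P_1\wedge\dots\wedge P_m\dot\wedge T\rangle\wedge\Phi$ is the same for all admissible tuples.

Again we change one factor at a time, using (F3) and Step 1. For (2), apply Proposition 3.2(a), with $S$ the product of the other $m-1$ factors. For (1) with $m\ge2$, apply Proposition 3.2(b), with $Q$ one of the other factors and $S$ the product of the remaining $m-2$. For $m=1$, (1) is a case of (2).

*Step 3.* Choose potentials $u_j\le u_j'\le0$ and put
$$T_j^l=\theta_j+dd^c\max(u_j,u_j'-l),\qquad R^l=\langle T_1^l\wedge\dots\wedge T_m^l\dot\wedge T\rangle .$$
These tuples are admissible. On $B_l=\bigcap_j\{u_j>-l\}$ their potentials equal the $u_j$, so (F1) gives
$$R^l\ge\mathbf 1_{B_l}R. \tag{5}$$
By Step 2, $\int R'\wedge\Phi=\int R^l\wedge\Phi\ge\int_{B_l}R\wedge\Phi$. Letting $l\to\infty$ proves (1) and (2).

*Step 4.* We prove (3). Let $A=\bigcup_j\{u_j=-\infty\}$. Replacing $T$ by $\mathbf 1_{X\setminus A}T$ preserves the hypotheses and $R$, and it subtracts a closed positive current from $R'$. So we may assume that $T$ has no mass on $A$. Since $(\mathrm H_m)$ holds, Step 1 gives $\{R^l\}=\{R'\}$.

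On a non-Kähler manifold the class does not control the mass, so we must bound $\|R^l\|$ separately. Suppose it is unbounded. Choose $l_i$ with $\|R^{l_i}\|\ge i2^{im}$, and put
$$P_j=\sum_{i\ge1}2^{-i}T_j^{l_i}\in\{T_j\}.$$
The potential of $P_j$ is at least $u_j$, so its polar set lies in $A$. By (F4),
$$\|\langle P_1\wedge\dots\wedge P_m\dot\wedge T\rangle\|\ge2^{-im}\|R^{l_i}\|\ge i\qquad\text{for all }i,$$
which contradicts the hypothesis.

Hence a subsequence of $R^l$ converges to a closed positive current $R^\infty\in\{R'\}$. By (5), $R^\infty\ge R$. So $R^\infty-R$ is a closed positive current in $\{R'\}-\{R\}$. ∎

## 4. Proof of Theorem B

The graph of $g$ has a Guan–Li neighbourhood in $V\times X$, whatever the metric on $X$. We concentrate mass along this graph, as Demailly and Păun [DP] do along the diagonal.

Let $\omega_V$ be the Guan–Li metric and write $\dim V=n+d$. Let $\tilde\omega$ be the product metric on $X\times X$. Let $\mathrm{pr}:V\times X\to X$ be the projection, and put $G=g\times\mathrm{id}:V\times X\to X\times X$.

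*Step 1: the neighbourhood.* Choose a smooth $\rho\ge0$ on $X\times X$ which vanishes exactly on the diagonal, and which near the diagonal equals
$$\sum_a\tau_a(x,y)^2|z_a(x)-z_a(y)|^2 .$$
Here the $z_a$ are finitely many charts, and the $\tau_a$ are cut-off functions with $\sum\tau_a^2>0$ on the diagonal. By the standard computation of [DP, Lemma 2.1], there is $C_0>0$ such that
$$\gamma_\varepsilon:=C_0\tilde\omega+\tfrac12dd^c\log(\rho+\varepsilon)\ge0\qquad(0\le\varepsilon\le1).$$

Put $\hat\rho=\rho\circ G$. At points of the graph $\{\hat\rho=0\}$, the form $dd^c\hat\rho$ is semipositive, and its kernel is the tangent space of the graph. The form $\omega_V$ is positive on that kernel. Hence
$$\Omega=\omega_V+dd^c\hat\rho$$
is a Hermitian metric on the closure of $U=\{\hat\rho<\delta\}$ for small $\delta>0$. Fix $c>0$ such that, on $U$,
$$c\Omega\ge\omega_V+\mathrm{pr}^*\omega+2C_0G^*\tilde\omega. \tag{6}$$

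*Step 2: a constant mass.* Let $u\le0$ be smooth and $\omega$-psh, and write $\omega_u=\omega+dd^cu$. Let $\widetilde\max$ be a regularized maximum which equals the maximum when its arguments differ by at least $1$. Fix $b$ with $\frac12\log(\delta+1)-b\le\log(\delta/2)-1$. For $0<\varepsilon\le1$, put
$$\psi_{u,\varepsilon}=\widetilde\max\Big(\log\hat\rho,\ \tfrac12\log(\hat\rho+\varepsilon)+u\circ\mathrm{pr}-b\Big).$$
This function equals $\log\hat\rho$ on $U\cap\{\hat\rho\ge\delta/2\}$. It equals the second argument on $\{\hat\rho<\delta_u\}$, for some $\delta_u\in(0,\delta)$ independent of $\varepsilon$. It is smooth, and $c\Omega+dd^c\psi_{u,\varepsilon}\ge0$ by (6). Put
$$I(u,\varepsilon)=\int_U(c\Omega+dd^c\psi_{u,\varepsilon})^{n+d+q}\wedge\mathrm{pr}^*T .$$

Any product of forms of the type $c\omega_V+(\text{closed }(1,1)\text{-form})$ is $dd^c$-closed, by the Guan–Li condition. Also, $\psi_{u,\varepsilon}-\psi_{0,1}$ has compact support in $U$. Stokes' theorem therefore gives
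$$I(u,\varepsilon)=I(0,1)\le C_1\|T\|, \tag{7}$$
where $C_1$ is independent of $u$, $\varepsilon$ and $T$.

*Step 3: concentration.* On $\{\hat\rho<\delta_u\}$, (6) gives
$$c\Omega+dd^c\psi_{u,\varepsilon}\ge\omega_V+G^*\gamma_\varepsilon+\mathrm{pr}^*\omega_u .$$
Keeping one term of the expansion and applying Fubini's theorem, we get
$$I(u,\varepsilon)\ge\int_XF_\varepsilon\,\omega_u^q\wedge T,\qquad F_\varepsilon(y)=\int_{(V\times\{y\})\cap\{\hat\rho<\delta_u\}}\omega_V^d\wedge G^*\gamma_\varepsilon^n .$$
The $(0,0)$-current $g_*\omega_V^d$ is positive, nonzero and $dd^c$-closed. It is therefore a constant $c_V>0$, and
$$F_\varepsilon(y)=c_V\int_{\{\rho(\cdot,y)<\delta_u\}}\big(\gamma_\varepsilon|_{X\times\{y\}}\big)^n .$$
In suitable coordinates centred at $y$, we have $\rho(x,y)=|x|^2+O(|x|^3)$. Rescaling $x$ by $\sqrt\varepsilon$ gives, for every $y$,
$$\liminf_{\varepsilon\to0}F_\varepsilon(y)\ge c_V\int_{\mathbb C^n}\big(\tfrac12dd^c\log(1+|x|^2)\big)^n=c_V\pi^n .$$
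Fatou's lemma and (7) now prove (1).

*Step 4: the products.* For $q\ge1$ we have $\omega_u\wedge\omega^{q-1}\le(\omega+\omega_u)^q=2^q\omega_{u/2}^q$. So there is $C'$ such that
$$\|(\omega+dd^cu)\wedge S\|\le C'\|S\| \tag{8}$$
for all closed positive $S$ and all smooth $\omega$-psh $u$. By (F5), this extends to bounded $\omega$-psh $u$.

Let $P=\theta+dd^cu\ge0$, with $\theta\le a\omega$ and $a>0$. Then
$$\mathbf 1_{\{u>-k\}}\langle P\dot\wedge S\rangle\le\big(a\omega+dd^c\max(u,-k)\big)\wedge S .$$
Hence $\|\langle P\dot\wedge S\rangle\|\le C'a\|S\|$. By (F3) and induction, all relative products are well defined. Theorem A(3) gives $\{R\}\le\{R'\}$. ∎

**Remark 4.1.** Suppose instead that, for each $s$, one of the forms $\pm dd^c\omega^s$ is strongly positive. If $S$ is closed positive of bidimension $(s+1,s+1)$, the measure $S\wedge dd^c\omega^s$ has constant sign and total mass zero. So it vanishes, and (8) holds with $C'=1$. Again all products are well defined and $\{R\}\le\{R'\}$.

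This applies to the Hopf manifolds $(\mathbb C^n\setminus0)/(z\sim\lambda z)$, $0<|\lambda|<1$, including the example of [XZ]. Indeed, $\omega=|z|^{-2}dd^c|z|^2$ satisfies $dd^c\omega^s=-s(dd^c\log|z|^2)^{s+1}$.

## 5. Positive forms on a twistor space

The counterexample is built over the twistor space of a compact hyperbolic manifold, which is a locally homogeneous manifold in the sense of [GS].

**Proposition 5.1.** *There exist a compact complex manifold $Z$ and a Hermitian holomorphic line bundle $L\to Z$, with curvature form $\theta$, with the following properties.*

1. *For $j=1,2,3$, there is a closed strictly positive form $\nu_j$ of bidimension $(j,j)$.*
2. *For $j=2,3$, there is a real form $\lambda_j$ of bidimension $(j,j)$ with $dd^c\lambda_j$ strictly positive.*
3. *The form $\nu_0:=\theta\wedge\nu_1$ is a positive volume form.*

*Proof.* Let $k=12$. Let $Q$ be the symmetric bilinear form on $\mathbb C^{2k+1}$ with $Q(x,x)=x_1^2+\dots+x_{2k}^2-x_0^2$. Let $\check D$ be the variety of isotropic $k$-planes. It is a projective manifold of dimension $N=k(k+1)/2$, with Poincaré polynomial $\prod_{a=1}^k(1+t^{2a})$. In particular $b_2=b_4=1$.

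Let $o\in\check D$ be the plane $W_0=\operatorname{span}(e_{2a-1}+ie_{2a})_{1\le a\le k}$. Let $G=SO_0(2k,1)$, and let $G_u$ be the compact group $SO(\mathbb R^{2k}\oplus i\mathbb Re_0)$. In both groups the stabilizer of $o$ is $H=U(k)$. Counting dimensions, $\check D=G_u/H$, and $D=G/H$ is open in $\check D$.

Put $Z=\Gamma\backslash D$, where $\Gamma\subset G$ is a torsion-free cocompact lattice [B]. It suffices to construct $G$-invariant objects on $D$.

Let $L$ be the dual of the determinant of the tautological bundle, with the metric induced by $Q(w,\bar w)$. In a local holomorphic frame $(w_a)$ of the tautological bundle,
$$\theta=dd^c\log\det\big(Q(w_a,\bar w_b)\big).$$
The orbit $C_0=SO(2k)\cdot o$ is a compact complex submanifold of $D$ of dimension $k(k-1)/2$. It consists of planes orthogonal to $e_0$. On it, $\theta$ is the Kähler form given by the Plücker embedding.

*Step 1: invariant forms.* The $G$-invariant complex forms on $D$ and the $G_u$-invariant complex forms on $\check D$ are both identified with
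$$\mathcal A=\big(\Lambda^\bullet(\mathfrak g_{\mathbb C}/\mathfrak h_{\mathbb C})^*\big)^H,$$
equipped with the Chevalley–Eilenberg differential. The centre of $H$ acts on $\mathfrak g_{\mathbb C}/\mathfrak h_{\mathbb C}$ with weights $\pm1,\pm2$. For both real forms, $T^{0,1}$ is the positive weight part and $T^{1,0}$ is the negative weight part. So the two bigraded differential algebras are isomorphic. Below, reality and positivity always refer to $D$.

Since no weight is zero, $\mathcal A$ vanishes in degrees $1$ and $2N-1$. The wedge pairing with values in $\mathcal A^{N,N}\cong\mathbb C$ is perfect, because $H$ is compact. The operators $\partial$ and $\bar\partial$ are self-adjoint up to sign for this pairing.

As $b_2(\check D)=1$, the closed elements of $\mathcal A^{1,1}$ form a line. So $\theta$ corresponds to a nonzero multiple of the invariant Kähler form of $\check D$. In particular $\theta^N\ne0$. Hodge theory on $\check D$, followed by averaging over $G_u$, gives for $j=1,2$:
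$$\Theta\in\mathcal A^{j,j},\ dd^c\Theta=0\quad\Longrightarrow\quad\Theta=c\,\theta^j+\partial\gamma+\bar\partial\gamma', \tag{9}$$
with $c\in\mathbb C$ and $\gamma,\gamma'\in\mathcal A$ of degree $2j-1$.

*Step 2: if $j\le3$ and $\Theta\in\mathcal A^{j,j}\cap(\partial\mathcal A+\bar\partial\mathcal A)$ is weakly positive, then $\Theta=0$.*

On any compact Kähler submanifold of $D$, the trace of $\Theta$ has integral zero by Stokes' theorem. So $\Theta$ restricts to zero on it. We now find enough such submanifolds through $o$.

Put $F=W_0^\perp=W_0\oplus\mathbb Ce_0$. A tangent vector at $o$ is a map $A:W_0\to\mathbb C^{2k+1}/W_0$ such that $Q(Ax,y)$ is skew on $W_0\times W_0$. The form $Q(Ax,y)$ on $W_0\times F$ extends uniquely to a skew form on $F$. Thus $T_oD=\Lambda^2F^*$.

For $w\in W_0$, let $g_w\in SO(Q,\mathbb C)$ be the exponential of the map $x\mapsto Q(x,w)e_0-Q(x,e_0)w$. It fixes $W_0$ pointwise and sends $e_0$ to $v=e_0+w$. For small $w$, the projective manifold $g_wC_0$ lies in $D$ and contains $o$. Its planes are orthogonal to $v$. So its tangent space at $o$ is contained in $\Lambda^2(F/\mathbb Cv)^*$, and it equals this space by dimension.

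Thus $\Theta_o$ restricts to zero on $\Lambda^2(F/\mathbb Cv)^*$ for all $[v]$ in a nonempty open subset of $\mathbb P(F)$. By real analyticity, this holds for every $[v]\in\mathbb P(F)$.

Let $f_0,\dots,f_{12}$ be a basis of $F$. A coefficient of $\Theta_o$ in the basis $f_a^*\wedge f_b^*$ involves $2j$ basis vectors, and hence at most $4j\le12$ of the $13$ indices. If the index $c$ is omitted, all these vectors lie in $\Lambda^2(F/\mathbb Cf_c)^*$. So the coefficient vanishes, and $\Theta=0$.

*Step 3: separation.* Suppose a linear space $\mathcal V$ of real invariant forms of bidimension $(j,j)$ contains no strictly positive form. By finite-dimensional separation, there is a nonzero real $\Theta\in\mathcal A^{j,j}$ which annihilates $\mathcal V$ and is nonnegative on invariant strongly positive forms. Averaging over $H$ shows that $\Theta$ is weakly positive.

Take for $\mathcal V$ the closed forms, with $j\le3$. Then $\Theta\in\partial\mathcal A+\bar\partial\mathcal A$, contradicting Step 2. This proves (1).

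Now take for $\mathcal V$ the image of $dd^c$, with $j=1,2$. Then $dd^c\Theta=0$, so (9) applies. Integrating over $C_0$ against a power of $\theta$ gives $c\ge0$. To get the opposite sign, consider the complex submanifolds
$$M_1=SO_0(2,1)\cdot o,\qquad M_2=(SO_0(2,1)\times SO(4))\cdot o\cong M_1\times\mathbb P^1 ,$$
where the two factors act on $e_0,e_1,e_2$ and on $e_3,\dots,e_6$ respectively.

The disc $M_1$ is parametrized by replacing $e_1+ie_2$ with
$$w(z)=e_1+ie_2+2ze_0+z^2(e_1-ie_2),\qquad|z|<1 .$$
Since $Q(w,\bar w)=2(1-|z|^2)^2$, the form $\theta$ is negative on $M_1$. On $M_2$, it is the sum of this negative form and a positive form on $\mathbb P^1\subset C_0$. So $\theta^j$ is a negative volume form on $M_j$.

The isotropy group of $M_j$ at $o$ contains an element acting as $-1$ on the tangent space. Hence the invariant forms $\gamma,\gamma'$, which have odd degree, restrict to zero on $M_j$. It follows that $c\,\theta^j|_{M_j}=\Theta|_{M_j}\ge0$, so $c\le0$. Thus $c=0$, again contradicting Step 2. This proves (2).

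Finally, $\theta\wedge dd^c\lambda_2=0$, because $\mathcal A$ vanishes in degree $2N-1$. Since $\theta^N\ne0$, the form $\nu_1=dd^c\lambda_2+\varepsilon\theta^{N-1}$ satisfies (1) and (3) for a small $\varepsilon$ of the right sign. ∎

## 6. Proof of Theorem C

In this section, inequalities between forms are meant in the strong sense, and pull-backs are left implicit.

Take $Z$ and $L$ from Proposition 5.1, and write $N=\dim Z$. Let $Y\to Z$ be the $\mathbb P^3$-bundle which compactifies $E=L\otimes\mathbb C^3$. Put
$$X=\mathbb P^1\times Y,\qquad\Sigma=\mathbb P^1\times(\text{zero section of }E).$$
Let $\mu$ be a Kähler form on $\mathbb P^1$.

In a local holomorphic frame $e$ of $L$, write points of $E$ as $\xi=e\otimes z$ with $z\in\mathbb C^3$. Then $h=dd^c\log|z|^2$ defines a closed positive current on $X$ with polar set $\Sigma$. On $X\setminus\Sigma$ it is smooth, being the pull-back of the Fubini–Study form of $\mathbb P^2$.

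Put $r=-\log\|\xi\|^2$, so that $r\to+\infty$ at $\Sigma$. On $(\mathbb P^1\times E)\setminus\Sigma$,
$$dd^cr=\theta-h,\qquad h^3=0 .$$

*Step 1: an exact positive form with a large $\nu_0$-component.* On $\{r>0\}$, put $\zeta=\partial r/r$. For a real form $\phi$ on $Z$ of bidegree $(p,p)$,
$$dd^c(r^b\phi)=r^b\mathcal L_b\phi+br^{b-1}(\theta-h)\wedge\phi,$$
where
$$\mathcal L_b\phi=dd^c\phi+b\,(i\zeta\wedge\bar\partial\phi-i\bar\zeta\wedge\partial\phi)+b(b-1)\,i\zeta\wedge\bar\zeta\wedge\phi .$$
For positive constants $K_1,\dots,K_4$, set
$$\phi_2=K_1\lambda_2+K_2\nu_2,\qquad\phi_3=K_3\lambda_3-K_4\nu_3,$$
$$\Xi=r^{5/2}\nu_1+r^{3/2}h\wedge\phi_2+r^{1/2}h^2\wedge\phi_3 .$$
Then
$$\begin{aligned}dd^c\Xi={}&\tfrac{15}4r^{5/2}\,i\zeta\wedge\bar\zeta\wedge\nu_1+\tfrac52r^{3/2}\nu_0\\&+r^{3/2}h\wedge\Big[\mathcal L_{3/2}\phi_2-\tfrac52\nu_1+\tfrac3{2r}\theta\wedge\phi_2\Big]\\&+r^{1/2}h^2\wedge\Big[\mathcal L_{1/2}\phi_3-\tfrac32\phi_2+\tfrac1{2r}\theta\wedge\phi_3\Big].\end{aligned}\tag{10}$$

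Regard the two brackets as forms on the fibres of $TZ\oplus\mathbb C$, with $\zeta$ as the coordinate on $\mathbb C$ and $r$ as a parameter. Positivity there implies positivity on $X$, by linear pull-back.

Choose $K_1$ so that $\beta_1=K_1dd^c\lambda_2-\frac52\nu_1$ is strictly positive on $Z$. Substitute $K_2^{-1/2}\zeta$ for $\zeta$, which does not affect strict positivity. As $K_2\to\infty$, the form $\mathcal L_{3/2}\phi_2-\frac52\nu_1$ then converges uniformly to
$$\beta_1+\tfrac34\,i\zeta\wedge\bar\zeta\wedge\nu_2,$$
which is strictly positive on $TZ\oplus\mathbb C$. So we can fix $K_2$ such that $\mathcal L_{3/2}\phi_2-\frac52\nu_1$ is strictly positive.

Next choose $K_3$ so that $\beta_2=K_3dd^c\lambda_3-\frac32\phi_2$ is strictly positive on $Z$. For $b=\frac12$ we have $b(b-1)=-\frac14$. So the same rescaling, now with $K_4$, gives the limit $\beta_2+\frac14i\zeta\wedge\bar\zeta\wedge\nu_3$. Fix $K_4$ such that $\mathcal L_{1/2}\phi_3-\frac32\phi_2$ is strictly positive.

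Since $Z$ is compact, there is $r_0\ge1$ such that both brackets in (10) are positive for $r\ge r_0$. Therefore
$$dd^c\Xi\ge\tfrac52r^{3/2}\nu_0\qquad\text{on }\{r\ge r_0\}. \tag{11}$$

*Step 2: a pole whose weight varies along $\mathbb P^1$.* Let $\tau>0$ be a smooth nonconstant function on $\mathbb P^1$, and put $\psi=-\tau r-r^{1/2}$. Then
$$\begin{aligned}dd^c\psi={}&\big(\tau+\tfrac12r^{-1/2}\big)(h-\theta)-r\,dd^c\tau\\&+\tfrac14r^{-3/2}\,i\partial r\wedge\bar\partial r-i\partial\tau\wedge\bar\partial r-i\partial r\wedge\bar\partial\tau .\end{aligned}$$
Completing the square shows that the second line is at least $-4r^{3/2}\,i\partial\tau\wedge\bar\partial\tau$. Since $\theta\wedge\nu_0=0$, there is $B>0$ such that
$$dd^c\psi\wedge\nu_0\ge-Br^{3/2}\mu\wedge\nu_0\qquad\text{for }r\ge1 .$$
By (11), the form $dd^c(\psi\nu_0+B\mu\wedge\Xi)$ is positive on $\{r\ge r_0\}$.

Let $\chi$ be a smooth function on $\mathbb R$ which equals $0$ on $(-\infty,r_0]$ and $1$ on $[r_0+1,\infty)$. Put
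$$T_0=dd^c\big[\chi(r)\,(\psi\nu_0+B\mu\wedge\Xi)\big].$$
Extended by zero, this is a smooth closed form of bidimension $(3,3)$ on $X\setminus\Sigma$. It is positive outside the compact set $\{r_0\le r\le r_0+1\}$.

*Step 3: the current $T$.* Let $\kappa_Y$ be a smooth closed $(1,1)$-form on $Y$ which is positive on the fibres of $Y\to Z$, and put $\kappa=\mu+\kappa_Y$. Choose a Hermitian form $\omega_Z$ on $Z$ so large that $\omega=\kappa+\omega_Z$ is a Hermitian form on $X$. Consider the smooth closed form
$$\Pi=\sum_{j=0}^3c_j\,\nu_j\wedge\kappa^{j+1},$$
which has bidimension $(3,3)$. Expanding $\kappa=\omega-\omega_Z$ gives
$$\Pi=\sum_{i=0}^3\nu_i'\wedge\omega^{i+1},\qquad\nu_i'=\sum_{j\ge i}c_j\binom{j+1}{i+1}\nu_j\wedge(-\omega_Z)^{j-i}.$$
For $c_0\gg c_1\gg c_2\gg c_3=1$, every $\nu_i'$ is strictly positive on $Z$. Then $\Pi\ge\epsilon\,\omega_Z^{N-3}\wedge\omega^4$ for some $\epsilon>0$. The latter form is strictly positive on $X$, as one sees by diagonalizing $\omega_Z$ with respect to $\omega$. So for a large constant $A$,
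$$T=T_0+A\Pi$$
is closed and strongly positive on $X\setminus\Sigma$.

Near $\Sigma$ we have $h=O(|z|^{-2})$, $dr=O(|z|^{-1})$ and $r=-\log|z|^2+O(1)$. The term of $T$ which contains $h^2\wedge i\zeta\wedge\bar\zeta$ is $O(r^{-3/2}|z|^{-6})$. All other terms are $O(r^{5/2}|z|^{-5})$. Both bounds are integrable near $0\in\mathbb C^3$. So $T$ has finite mass, and by the Skoda–El Mir theorem [D, III.2.3], its extension by zero is a closed strongly positive current on $X$.

*Step 4: the masses.* Let $\alpha$ be any Kähler form on $\mathbb P^1$. Since $\alpha\wedge\mu=0$, the product $\langle\alpha\wedge h\wedge h\dot\wedge T\rangle$ is given on $X\setminus\Sigma$ by
$$A\,\alpha\wedge h^2\wedge\Pi+\alpha\wedge\nu_0\wedge h^2\wedge dd^c(\chi(r)\psi).$$

The first term is integrable, since $h^2=O(|z|^{-4})$. In it, $\kappa$ can be replaced by $\kappa_Y$. By Fubini's theorem its integral is $C_1\int_{\mathbb P^1}\alpha$, with $C_1$ independent of $\alpha$.

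In the second term, $\alpha\wedge\nu_0$ has top degree on $\mathbb P^1\times Z$. So only derivatives along the fibres $\mathbb C^3$ contribute. On a fibre over $t\in\mathbb P^1$, write $f(r)=\chi(r)(-\tau(t)r-r^{1/2})$. Then
$$h^2\wedge dd^cf(r)=f''(r)\,i\partial r\wedge\bar\partial r\wedge h^2 .$$
By scale invariance, $r$ pushes the measure $i\partial r\wedge\bar\partial r\wedge h^2$ forward to a universal positive multiple of Lebesgue measure on $\mathbb R$. The function $f''$ is integrable, and
$$\int_{\mathbb R}f''\,dr=f'(+\infty)=-\tau(t).$$
Hence the product has finite mass, and
$$\int_X\langle\alpha\wedge h\wedge h\dot\wedge T\rangle=C_1\int_{\mathbb P^1}\alpha-C_2\int_{\mathbb P^1}\tau\alpha, \tag{12}$$
with $C_2>0$ independent of $\alpha$.

Take $\alpha=\mu$ and $\alpha'=\mu-\varepsilon\,dd^c\tau$, with $\varepsilon>0$ small enough that $\alpha'$ is Kähler on $\mathbb P^1$. Then $\int\alpha'=\int\alpha$, while
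$$\int\tau\alpha'-\int\tau\alpha=\varepsilon\int i\partial\tau\wedge\bar\partial\tau>0 .$$
So (12) gives the strict inequality of Theorem C.

Finally, $\langle\alpha'\dot\wedge T\rangle$ is well defined, because $\alpha'$ is smooth. If $\langle h\dot\wedge T\rangle$ were also well defined, then $(\mathrm H_1)$ would hold for $(\alpha',h,h)$. Theorem A(1) with $\Phi=1$ would then contradict the strict inequality. So $\langle h\dot\wedge T\rangle$ has infinite mass. ∎
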